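# Polynomial bounds in Whitney's extension problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the extension of a function from an arbitrary set $E\subset\mathbb R^n$ to a function in $C^{m-1,1}(\mathbb R^n)$, when only its values are prescribed. Let $D=\binom{m+n-1}{n}$. The best known bounds for the constant in Fefferman's finiteness principle, and for the norm of a linear extension operator, were exponential in a power of $D$. For fixed $m$ we reduce them to $O(D^2\log D)$ and $O(D^4\log^2D)$. We also show that a linear extension operator may need norm at least $c_mn^{m/4}$. The construction averages over random translations of grids, as in Chang's extension theorem for jets, with an independent translation at every scale.

## 1. Introduction

Fix integers $m\ge2$ and $n\ge1$. Let $C^{m-1,1}(\mathbb R^n)$ be the space of $C^{m-1}$ functions whose derivatives of order $m-1$ are Lipschitz, with the seminorm
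$$\|F\|=\operatorname*{ess\,sup}_{x}\ \sup_{|e|=1}|\partial_e^mF(x)|.$$
For $E\subset\mathbb R^n$, let $C^{m-1,1}(E)$ be the space of restrictions to $E$, with the seminorm $\|f\|_E=\inf\{\|F\|:F|_E=f\}$. A *linear extension operator* is a linear map $T:C^{m-1,1}(E)\to C^{m-1,1}(\mathbb R^n)$ with $Tf|_E=f$.

Let $\mathcal P$ be the space of polynomials of degree at most $m-1$, and let $D=\dim\mathcal P=\binom{m+n-1}{n}$. Throughout, $C$ denotes absolute constants, and $C_m,c_m$ denote positive constants depending only on $m$.

The *finiteness principle* $\mathrm{FP}(k^\#,C^\#)$ is the following statement.

> Let $E\subset\mathbb R^n$ and $f:E\to\mathbb R$. Suppose that for every $S\subset E$ with $\#S\le k^\#$ there is $F^S$ with $F^S=f$ on $S$ and $\|F^S\|\le1$. Then there is $F$ with $F=f$ on $E$ and $\|F\|\le C^\#$.

### Previous results

For $m=2$, Shvartsman [S] proved the finiteness principle with the optimal $k^\#=3\cdot2^{n-1}$ and with $C^\#$ exponential in $n$. Brudnyi and Shvartsman [BS] constructed linear extension operators in that case. Fefferman proved the finiteness principle [F1] and constructed linear extension operators [F2] for all $m$, with constants doubly exponential in $D$. See [CFI, §1] for these estimates.

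The best general bounds known to us are due to Carruth, Frei-Pearson and Israel, building on their work with Klartag [CFIK].

**Theorem A** ([CFI, Theorems 1.3 and 1.4]). *$\mathrm{FP}(k^\#,C^\#)$ holds with $k^\#,C^\#\le\exp(CD^C)$. Every $E\subset\mathbb R^n$ has a linear extension operator of norm at most $\exp(CD^C)$.*

The seminorm in [CFI] lies between $\|F\|/\sqrt{(m-1)!}$ and $n^{(m-2)/2}\|F\|$. This difference affects neither Theorem A nor polynomial growth in $n$.

Improving the dependence of $C^\#$ on $D$ is Problem 1 of [CFI], and that paper leaves open whether its exponential dependence is optimal.

Polynomial bounds were known when the whole Taylor polynomial is prescribed at each point of $E$. For that problem Chang [Ch] obtained a $C^m$ extension operator of norm $O_m(n^{5m/2})$, by averaging Whitney's operator over translations of the dyadic grid.

### New results

**Theorem 1.** *$\mathrm{FP}(k^\#,C^\#)$ holds with*
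$$C^\#\le(Cm)^m\,n^{2(m-1)}\log(2n),\qquad k^\#\le\exp(CD^C).$$

**Theorem 2.** *Every $E\subset\mathbb R^n$ has a linear extension operator of norm at most*
$$(Cm)^m\,n^{4(m-1)}\log^2(2n).$$

**Theorem 3.** *There is a set $E\subset\mathbb R^n$ for which every linear extension operator has norm at least $c_mn^{m/4}$.*

For fixed $m$ we have $D\asymp n^{m-1}$. Thus $C^\#\le C_mD^2\log D$, and the best possible bound in Theorem 2 lies between $c_mD^{1/4}$ and $C_mD^4\log^2D$. For $C^{1,1}$, the finiteness constant drops from exponential in $n$ to $O(n^2\log n)$.

The proof of Theorem 2 uses no earlier extension theorem. For Theorem 1 we prove a self-improvement statement, in which a known finiteness constant enters only through its logarithm, and apply it to Theorem A.

Our bound on $k^\#$ has the same form as in Theorem A. It cannot be polynomial, by Shvartsman's result. We do not claim that our exponents are sharp, and we prove no lower bound for $C^\#$.

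### Method

The proofs in [F1, CFI] are inductive and lose a factor at each stage. Averaging allows us to make the losses add instead.

We translate the grid at each scale independently. A point $x$ then determines a random sequence of cubes. We attach a polynomial to this sequence and let $F(x)$ be its expected value at $x$. The $m$-th derivatives of $F$ are bounded by the sum of the influences of the individual scales on that polynomial (§3).

Near a given point, the geometry of the problem changes at only $O(mD)$ scales (§4). We choose the polynomial so that the influence of a scale decays exponentially with its distance from these transitions (§5).

Averaging over grid translations is the idea of [Ch]; random partitions were used earlier for Lipschitz extension by Lee and Naor [LN]. The sets $\sigma$ and $\Gamma_\ell$, and the ideas behind Lemmas 2.1 and 2.2, are Fefferman's. The duality between ideals and translation-invariant subspaces, and the idea of counting changes of geometry, come from [CFIK, CFI]. Section 4 gives approximate versions suited to averaging.

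## 2. Preliminaries

The letter $\Lambda$ denotes constants that depend only on $m,n$ and satisfy $1\le\Lambda\le(2n)^{Cm^2}$. Its value may change from line to line. Only $\log\Lambda$ enters the final bounds. Put
$$\kappa=6n^{(m-2)/2},\qquad W=\sum_{|\alpha|<m}(m-|\alpha|)=\binom{n+m}{m-1}.$$
Then $\max(m,n)\le D\le W\le mD$ and $W\le(3n)^{m-1}$.

### Norms on polynomials

Let $J_xF\in\mathcal P$ be the Taylor polynomial of $F$ at $x$. Give tensors their Hilbert–Schmidt norm, and define Euclidean norms on $\mathcal P$ by
$$|P|_{x,r}^2=\sum_{k<m}r^{2(k-m)}|\nabla^kP(x)|^2 .$$
We have
$$|P|_{y,r}\le\exp(|x-y|/r)\,|P|_{x,r},\qquad |P|_{x,R}\le\frac rR\,|P|_{x,r}\quad(r\le R).\tag{2.1}$$
The first inequality follows from $|\partial_hP|_{x,r}\le(|h|/r)|P|_{x,r}$ and Taylor's formula. The second is immediate.

By Banach's theorem, a symmetric multilinear form on Euclidean space attains its operator norm on the diagonal. Hence $\|F\|$ is the Lipschitz constant of $\nabla^{m-1}F$ in operator norm. For tensors of order less than $m$, the Hilbert–Schmidt norm is at most $n^{(m-2)/2}$ times the operator norm. Taylor's theorem and (2.1) therefore give
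$$|J_xF-J_yF|_{z,r}\le\kappa\|F\|\qquad\text{if }\operatorname{diam}\{x,y,z\}\le r.\tag{2.2}$$

A family of functions with bounded seminorms and bounded jets at one point is precompact in $C^{m-1}_{\rm loc}$, and the seminorm is lower semicontinuous. In particular, the infima below over functions with a prescribed jet are attained whenever they are finite.

### A mollifier

The derivative of the uniform probability density on $B(0,\rho)$, in a unit direction, is a measure of total variation $2|B^{n-1}|/(\rho|B^n|)\le2\sqrt n/\rho$. Convolve $m$ copies of this density, with $\rho=1/(2m)$, and one smooth probability density supported in $B(0,1/4)$. We obtain a smooth probability density $\varphi$, supported in the unit ball, with
$$\|\partial_e^k\varphi\|_{L^1}\le(4m\sqrt n)^k\qquad(0\le k\le m,\ |e|=1).\tag{2.3}$$
The function $\chi=\mathbf 1_{B(0,3/4)}*4^n\varphi(4\,\cdot)$ equals $1$ on $B(0,1/2)$ and vanishes outside $B(0,1)$. Its derivatives of order at most $m$ are bounded by $\Lambda$.

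### Admissible jets

From here through §5, **$E$ is finite**. For $u\in\mathcal P$ put
$$\|u\|_x=\inf\{\|F\|:F|_E=0,\ J_xF=u\}\in[0,\infty],\qquad\sigma(x)=\{u:\|u\|_x\le1\}.$$
The set $\sigma(x)$ is closed, convex and symmetric. By (2.2), if $\|u\|_x<\infty$ and $y\in\mathbb R^n$, there is $u'$ with
$$\|u'\|_y\le\|u\|_x,\qquad|u'-u|_{z,r}\le\kappa\|u\|_x\quad\text{whenever }\operatorname{diam}\{x,y,z\}\le r.\tag{2.4}$$

**Lemma 2.1.** *Let $q(z)=(e\cdot(z-x))^i$, where $|e|\le1$ and $0\le i<m$. Then*
$$|J_x(qu)|_{x,1}\le\Lambda|u|_{x,1},\qquad\|J_x(qu)\|_x\le\Lambda\big(\|u\|_x+|u|_{x,1}\big).$$

*Proof.* The first bound follows from the identity
$$\nabla^{k+i}(qu)(x)=\tfrac{(k+i)!}{k!}\operatorname{Sym}\big(e^{\otimes i}\otimes\nabla^ku(x)\big).\tag{2.5}$$
For the second, assume $\|u\|_x<\infty$ and let $F$ attain it. On $B(x,1)$, the derivatives of $F$ of order at most $m$ are bounded by $C(\|u\|_x+|u|_{x,1})$. The function $\chi(\cdot-x)qF$ vanishes on $E$ and has jet $J_x(qu)$ at $x$. Leibniz's rule bounds its seminorm. ∎

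Fix an integer $k_0\ge1$ and put $k_\ell=k_0(D+1)^\ell$. Let $\Gamma_\ell(x,f,M)$ be the set of $P\in\mathcal P$ such that, for every $S\subset E$ with $\#S\le k_\ell$, there is $F$ with
$$F|_S=f|_S,\qquad\|F\|\le M,\qquad J_xF=P.$$
These sets are convex. They decrease with $\ell$ and increase with $M$.

**Lemma 2.2.** *If $P\in\Gamma_{\ell+1}(x,f,M)$ and $y\in\mathbb R^n$, there is $P'\in\Gamma_\ell(y,f,M)$ such that $|P'-P|_{z,r}\le\kappa M$ whenever $\operatorname{diam}\{x,y,z\}\le r$.*

*Proof.* For $\#S\le k_\ell$, consider the convex set
$$\{J_yF:F|_S=f|_S,\ \|F\|\le M,\ J_xF=P\}.$$
Any $D+1$ of these sets intersect. By Helly's theorem they all contain some $P'$. Now apply (2.2). ∎

## 3. Averaging over independent translations

Fix $r_0>0$ and an integer $N\ge1$. Put $r_t=2^{-t}r_0$, and let $\Omega$ be the open ball $B(0,r_0/4)$.

For $1\le j\le N$, let $\mathcal Q_j$ be a grid of half-open cubes of diameter $r_j/8$. For $Q\in\mathcal Q_j$, let $Q^*$ be its closed $r_j/16$-neighbourhood, so that $\operatorname{diam}Q^*\le r_j/4$.

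A sequence $\mathbf Q=(Q_1,\dots,Q_N)$ with $Q_j\in\mathcal Q_j$ is a *path over* $x\in\Omega$ if $x\in Q_j^*$ for all $j$. A *path* is a path over some point of $\Omega$. The paths over a fixed $x$ form a finite product set.

Suppose that a polynomial $P_{\mathbf Q}\in\mathcal P$ is assigned to each path. Define the *influence* of scale $j$ at $x$ by
$$\omega_j(x)=\max|P_{\mathbf Q}-P_{\mathbf Q'}|_{x,r_j},$$
where $\mathbf Q,\mathbf Q'$ range over paths over $x$ that agree outside the $j$-th entry.

Let $\xi_1,\dots,\xi_N$ be independent random vectors with density $\varphi$. Let $\mathbf Q(x)$ be the random path over $x$ whose $j$-th cube contains $x+r_j\xi_j/16$.

**Lemma 3.1.** *The function $F(x)=\mathbb E\,P_{\mathbf Q(x)}(x)$ is smooth on $\Omega$, and for $|e|=1$,*
$$|\partial_e^mF(x)|\le(Cm\sqrt n)^m\sum_{j=1}^N\omega_j(x).$$

*Proof.* For $Q\in\mathcal Q_j$ put $\theta_Q(x)=\mathbb P(x+r_j\xi_j/16\in Q)$. This function is smooth and supported in $Q^*$. With $\zeta=64m\sqrt n$, (2.3) gives
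$$\sum_{Q\in\mathcal Q_j}\theta_Q=1,\qquad\sum_{Q\in\mathcal Q_j}|\partial_e^k\theta_Q|\le(\zeta/r_j)^k\quad(k\le m).\tag{3.1}$$
By independence, $F=\sum_{\mathbf Q}P_{\mathbf Q}\prod_i\theta_{Q_i}$. Hence
$$\partial_e^mF(x)=\sum_{\nu_0+\dots+\nu_N=m}\binom{m}{\nu_0,\dots,\nu_N}\ \sum_{\mathbf Q\text{ over }x}\partial_e^{\nu_0}P_{\mathbf Q}(x)\prod_{i=1}^N\partial_e^{\nu_i}\theta_{Q_i}(x).$$
The term with $\nu_0=m$ vanishes. In any other term, let $j\ge1$ be the largest index with $\nu_j>0$.

We have $\sum_{Q_j}\partial_e^{\nu_j}\theta_{Q_j}(x)=0$. So in the inner sum we may replace $P_{\mathbf Q}$ by $P_{\mathbf Q}-P_{\mathbf Q'}$, where $\mathbf Q'$ is obtained by changing $Q_j$ to the cube of $\mathcal Q_j$ that contains $x$. The inner sum is then at most
$$\omega_j(x)\,r_j^{m-\nu_0}\prod_{i=1}^j(\zeta/r_i)^{\nu_i}=\omega_j(x)\prod_{i=1}^j(2^{i-j}\zeta)^{\nu_i}$$
in absolute value. By the multinomial theorem, the terms with a given $j$ contribute at most $(1+2\zeta)^m\omega_j(x)$. ∎

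## 4. Linear models for $\sigma(x)$

A subspace $U\subset\mathcal P$ is *graded at $x$* if it is spanned by polynomials homogeneous in $z-x$. Equivalently,
$$U=\{P:\nabla^kP(x)\in U^k\text{ for all }k<m\}$$
for some spaces $U^k$ of symmetric $k$-tensors. The orthogonal projection $\Pi$ onto $U$ for the norm $|\cdot|_{x,r}$ then does not depend on $r$.

**Definition.** A subspace $U$ graded at $x$ is an *$\varepsilon$-model at $(x,r)$* if the following hold.

* **(M1)** For each $h\in U$ there is $v\in\mathcal P$ with $\|v\|_x+|v-h|_{x,r}\le\varepsilon|h|_{x,r}$.
* **(M2)** For each $u\in\mathcal P$ we have $|u-\Pi u|_{x,r}\le\varepsilon(\|u\|_x+|u|_{x,r})$.

Informally, at scale $r$ the set $\sigma(x)$ is long in the directions of $U$ and thin in the others.

**Lemma 4.1 (few transitions).** *For each $x\in\mathbb R^n$ there is a set $\mathcal T_x\subset\mathbb R$ of at most $W$ points, and for each component $I$ of $\mathbb R\setminus\mathcal T_x$ a subspace $U_I$, with the following property. If $t\ge0$, $L>0$ and $(t-L,t+L)\subset I$, then $U_I$ is a $\Lambda2^{-L}$-model at $(x,r_t)$.*

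*Proof.* We use a maximal determinant argument. Let $K=\{u\in\sigma(x):|u|_{x,r_0}\le1\}$. This set is compact, and for $t\ge0$ its gauge satisfies
$$\|u\|_x\le\|u\|_K\le\|u\|_x+|u|_{x,r_t}.\tag{4.1}$$
The coordinates
$$[u]_\alpha=r_t^{|\alpha|-m}\sqrt{|\alpha|!/\alpha!}\;\partial^\alpha u(x),\qquad|\alpha|<m,$$
are orthonormal for $|\cdot|_{x,r_t}$. For a set $\mathcal A$ of $s$ such multi-indices, put
$$\Delta_{\mathcal A}(t)=\max_{u_1,\dots,u_s\in K}\big|\det([u_i]_\alpha)_{i\le s,\ \alpha\in\mathcal A}\big|,\qquad w(\mathcal A)=\sum_{\alpha\in\mathcal A}(m-|\alpha|),$$
with $\Delta_\emptyset=1$. Then $\Delta_{\mathcal A}(t)=2^{tw(\mathcal A)}\Delta_{\mathcal A}(0)$.

It follows that $\log_2\max_{\mathcal A}\Delta_{\mathcal A}(t)$ is convex and piecewise linear, with integer slopes in $[0,W]$. Let $\mathcal T_x$ be its set of breakpoints. There are at most $W$ of them.

On a component $I$, one set $\mathcal A$ attains the maximum throughout. Fix $u_1,\dots,u_s\in K$ attaining $\Delta_{\mathcal A}$; the same vectors work for every $t$. Let $t,L$ be as in the statement and put $\delta=2^{-L}$. Comparing determinants at $t\pm L$ gives
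$$\Delta_{\mathcal B}(t)\le\delta\,\Delta_{\mathcal A}(t)\qquad\text{whenever }w(\mathcal B)\ne w(\mathcal A).\tag{4.2}$$

Let $(v_\alpha)_{\alpha\in\mathcal A}$ be the basis of $\operatorname{span}(u_i)$ for which $([v_\alpha]_\gamma)_{\alpha,\gamma\in\mathcal A}$ is the identity matrix. Cramer's rule and (4.2) give three estimates.

1. The coefficients of $v_\alpha$ in the basis $(u_i)$ have absolute value at most $\Delta_{\mathcal A\setminus\{\alpha\}}/\Delta_{\mathcal A}\le\delta$. Hence $\|v_\alpha\|_x\le D\delta$.
2. If $\gamma\notin\mathcal A$ and $|\gamma|\ne|\alpha|$, then $|[v_\alpha]_\gamma|\le\Delta_{(\mathcal A\setminus\{\alpha\})\cup\{\gamma\}}/\Delta_{\mathcal A}\le\delta$.
3. If $u\in K$, the $\gamma$-coordinate of $u-\sum_{\alpha\in\mathcal A}[u]_\alpha v_\alpha$ vanishes for $\gamma\in\mathcal A$. For $\gamma\notin\mathcal A$ it has absolute value at most $\Delta_{\mathcal A\cup\{\gamma\}}/\Delta_{\mathcal A}\le\delta$.

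Let $h_\alpha$ be the part of $v_\alpha$ that is homogeneous of degree $|\alpha|$ in $z-x$, and put $U_I=\operatorname{span}(h_\alpha)$. Changing $t$ only multiplies each $v_\alpha$ by a nonzero scalar, so $U_I$ does not depend on $t$. By estimate 2,
$$|v_\alpha-h_\alpha|_{x,r_t}\le\sqrt D\,\delta.$$

Every $h\in U_I$ equals $\sum_{\alpha\in\mathcal A}[h]_\alpha h_\alpha$. Taking $v=\sum_{\alpha\in\mathcal A}[h]_\alpha v_\alpha$ and using estimate 1 proves (M1). By estimate 3,
$$\Big|u-\sum_{\alpha\in\mathcal A}[u]_\alpha h_\alpha\Big|_{x,r_t}\le\sqrt D\,\delta\,\|u\|_K+D\delta\,|u|_{x,r_t}.$$
Together with (4.1), this proves (M2). ∎

**Lemma 4.2 (nearby models agree).** *Let $|x-y|\le r$. Let $U,U'$ be $\varepsilon$-models at $(x,r)$ and $(y,r)$, with projections $\Pi,\Pi'$. Then, for a suitable $\Lambda$:*

*(a) If $\Lambda\varepsilon<1$, then $\dim U=\dim U'$.*

*(b) If $\Pi'P=0$, then $|\Pi P|_{x,r}\le\Lambda\varepsilon|P|_{x,r}$.*

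*Proof.* We may assume $\varepsilon\le1$ and, after rescaling, $r=1$. We omit $r$ from the notation.

Let $h\in U$. By (M1) and (2.4), there is $v'$ with $\|v'\|_y+|v'-h|_y\le\Lambda\varepsilon|h|_x$. Applying (M2) at $y$ to $v'$ gives
$$|h-\Pi'h|_y\le\Lambda\varepsilon|h|_x\qquad(h\in U).\tag{4.3}$$
By (2.1), $\Pi'$ is injective on $U$ if $\Lambda\varepsilon<1$, after enlarging $\Lambda$. Exchanging $x$ and $y$ proves (a).

For (b), let $H\in U^k$ be a unit tensor and put $h(z)=\frac1{k!}\langle H,(z-x)^{\otimes k}\rangle$. Then $h\in U$ and $|h|_x=1$. For $0\le i<m-k$ put
$$q(z)=\big((x-y)\cdot(z-x)\big)^i,\qquad g=qh\in\mathcal P.$$
Take $v$ from (M1) for $h$. Lemma 2.1 gives
$$\|J_x(qv)\|_x+|J_x(qv)|_x\le\Lambda,\qquad|J_x(qv)-g|_x\le\Lambda\varepsilon.$$
By (M2) at $x$, we get $|g-\Pi g|_x\le\Lambda\varepsilon$. Applying (4.3) to $\Pi g$, we obtain $|g-\Pi'g|_y\le\Lambda\varepsilon$.

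The tensor $\nabla^{k+i}g$ is constant. By (2.5), the tensor
$$H_i=\operatorname{Sym}\big((x-y)^{\otimes i}\otimes H\big)$$
therefore lies within $\Lambda\varepsilon$ of $(U')^{k+i}$.

If $\Pi'P=0$, then $\nabla^{k+i}P(y)$ is orthogonal to $(U')^{k+i}$. Taylor's formula now gives
$$|\langle\nabla^kP(x),H\rangle|=\Big|\sum_{i<m-k}\frac1{i!}\langle\nabla^{k+i}P(y),H_i\rangle\Big|\le\Lambda\varepsilon|P|_y .$$
This holds for every $k$ and every unit $H\in U^k$, which proves (b). ∎

## 5. Choosing the polynomials

In this section we assume that, for some $A\ge1$,
$$\Gamma_0(x,0,1)\subset A\,\sigma(x)\qquad\text{for all }x\in\mathbb R^n.\tag{H}$$
It follows that
$$P,P'\in\Gamma_0(x,f,M)\quad\Longrightarrow\quad\|P-P'\|_x\le2AM.\tag{5.1}$$

The next definition lets us prove Theorems 1 and 2 together. For Theorem 1, the sets $\mathcal G_\ell$ will just be the sets $\Gamma_\ell$ for one fixed $f$, with $\beta=0$.

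**Definition.** Let $X$ be a linear space of functions on $E$, and let $X_1\subset X$. A *selection system with increment $\beta\ge0$* is a family of sets $\mathcal G_\ell(x,M)$ of linear maps $X\to\mathcal P$, decreasing in $\ell$ and increasing in $M$, such that:

* **(G1)** If $P\in\mathcal G_\ell(x,M)$ and $f\in X_1$, then $Pf\in\Gamma_\ell(x,f,M)$.
* **(G2)** If $P\in\mathcal G_{\ell+1}(x,M)$ and $|x-y|\le r$, there is $P'\in\mathcal G_\ell(y,M+\beta)$ with $|P'f-Pf|_{y,r}\le\kappa(M+\beta)$ for all $f\in X_1$.
* **(G3)** Let $P\in\mathcal G_\ell(x,M)$. Take finitely many $u_i\in\sigma(x)$ and linear functionals $\lambda_i$ with $\sum_i|\lambda_i|\le\delta$ on $X_1$. Then $P+\sum_i\lambda_i(\cdot)u_i\in\mathcal G_\ell(x,M+\delta)$.

**Proposition 5.1.** *Put $\Theta=m^2\log(2n)+\log A$. There is a positive integer $p\le CW\Theta$, depending only on $m,n,A$, with the following property.*

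*Assume (H), and suppose a selection system with increment $\beta$ has $\mathcal G_{2p+1}(0,M_0)\ne\emptyset$ for some $M_0>0$. Put $M=2(M_0+2p\beta)$. Then for all $r_0$ and $N$ there is a linear map $T:X\to C^\infty(\Omega)$ such that, for $f\in X_1$ and $|e|=1$,*
$$|\partial_e^mTf|\le(Cm)^mn^{2(m-1)}\Theta M\ \text{ on }\Omega,\qquad|Tf-f|\le\kappa Mr_N^m\ \text{ on }E\cap\Omega.$$

*Proof.* Fix a value $\Lambda_0$ of $\Lambda$ for which Lemmas 4.1 and 4.2 hold. Choose an integer $1\le L_*\le C\Theta$ such that the numbers
$$\varepsilon=\Lambda_02^{-L_*},\qquad p=6W(L_*+1)$$
satisfy
$$\varepsilon\big(A+\Lambda_0+p\kappa\sqrt D\big)\le10^{-3}.\tag{5.2}$$
This is possible because the left side is at most $\Lambda A(L_*+1)2^{-L_*}$.

**Step 1. Quiet and active scales.** For $x\in\mathbb R^n$ and $1\le j\le N$, put
$$L_j(x)=\big\lfloor\operatorname{dist}(j,\mathcal T_x\cup\{0,N\})\big\rfloor.$$
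Then $|L_i(x)-L_j(x)|\le|i-j|$. For each integer $L\ge0$,
$$\#\{j:L_j(x)=L\}\le2(W+2)\le6W.\tag{5.3}$$
If $L_j(x)\ge1$, let $U_j(x)$ be the subspace of Lemma 4.1 for the component containing $j$. It is a $\Lambda_02^{-L_j(x)}$-model at $(x,r_j)$.

For each $Q\in\mathcal Q_j$, choose $x_Q\in Q^*$ maximizing $L_j$ on $Q^*$. The maximum exists because $L_j$ takes finitely many values. Call $Q$ *good* if $L_j(x_Q)\ge L_*$. In that case $U_Q:=U_j(x_Q)$ is an $\varepsilon$-model at $(x_Q,r_j)$.

Along a path, write $x_0=0$, $x_j=x_{Q_j}$ and $|\cdot|_j=|\cdot|_{x_j,r_j}$. If $Q_j$ is good, write $\Pi_j$ for the projection onto $U_{Q_j}$.

Call an index $j\ge2$ *quiet* if $Q_{j-1}$ and $Q_j$ are good and $\dim U_{Q_{j-1}}=\dim U_{Q_j}$. Call all other indices in $\{1,\dots,N\}$ *active*. This classification of $j$ depends only on $Q_1,\dots,Q_j$.

For a path over $x$, we claim that
$$L_j(x)\ge L_*+1\quad\Longrightarrow\quad j\text{ is quiet}.\tag{5.4}$$
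Indeed, in this case $j\ge2$, and both $Q_{j-1}$ and $Q_j$ are good by the choice of $x_Q$. The space $U_{j-1}(x)=U_j(x)$ is an $\varepsilon$-model at $x$ at both scales. By Lemma 4.2(a), both $U_{Q_{j-1}}$ and $U_{Q_j}$ have its dimension.

By (5.3) and (5.4), every path has at most $p$ active indices.

For a path over $x$ we also have $|x_j-x|\le r_j/4$ for all $j\ge0$. Hence $|x_j-x_{j-1}|\le r_j$. For $a<i$ we have $|x_a-x_i|\le r_a/2$, so (2.1) gives
$$|P|_a\le2|P|_{x_i,r_a}\le2^{1+a-i}|P|_i.\tag{5.5}$$

**Step 2. The selection rule.** The *parent* of an active index $j$ is $j-1$. The parent of a quiet index is the last active index before it. Put $d(0)=0$, and put $d(j)=d(a)+1$ when $a$ is the parent of $j$.

The $s$-th active index has $d\le2s-1$, and the quiet indices with that parent have $d\le2s$. Thus $d(j)\le2p$ for all $j$.

Let $\eta=\beta+M/(4p)$, so that $M_0+2p\eta=M$. Fix $P_0\in\mathcal G_{2p+1}(0,M_0)$. We construct linear maps $P_j:X\to\mathcal P$, making every choice depend only on $Q_1,\dots,Q_j$. With $Z_j=P_j-P_{j-1}$, they will satisfy:

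* **(i)** $P_j\in\mathcal G_{2p+1-d(j)}\big(x_j,M_0+d(j)\eta\big)$. In particular, $P_j\in\mathcal G_1(x_j,M)$.
* **(ii)** $|Z_jf|_j\le2\kappa M$ for $f\in X_1$.
* **(iii)** $\Pi_jZ_j=0$ if $j$ is quiet.

If $j$ is active, obtain $P_j$ from $P_{j-1}$ by (G2), with $y=x_j$ and $r=r_j$. Then (i) and (ii) hold.

Now let $j$ be quiet, with parent $a$. Then $Q_a$ is good and $\dim U_{Q_a}=\dim U_{Q_j}$. Apply (G2) to $P_a$, with $y=x_j$ and $r=r_a$. Using (5.5), we obtain
$$\widetilde P\in\mathcal G_{2p+1-d(j)}\big(x_j,M_0+d(a)\eta+\beta\big),\qquad|\widetilde Pf-P_af|_a\le2\kappa M\quad(f\in X_1).\tag{5.6}$$
We correct $\widetilde P$ to achieve (iii).

Let $(h_i)$ be a basis of $U_{Q_a}$ that is orthonormal for $|\cdot|_a$. By (M1) and (2.4), there are $v_i$ with
$$\|v_i\|_{x_j}\le\varepsilon,\qquad|v_i-h_i|_a\le\kappa\varepsilon.$$
For $v=\sum_ic_iv_i$, (5.2) gives $|v|_a\ge\frac12(\sum_ic_i^2)^{1/2}$. So the $v_i$ are linearly independent, and
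$$\|v\|_{x_j}\le\varepsilon\sum_i|c_i|\le2\sqrt D\,\varepsilon\,|v|_a\le|v|_a\le|v|_j.\tag{5.7}$$
By (M2), $|v-\Pi_jv|_j\le2\varepsilon|v|_j$. Thus $\Pi_j$ is injective on $V=\operatorname{span}(v_i)$. Since the dimensions agree, it maps $V$ isomorphically onto $U_{Q_j}$.

There are therefore unique linear functionals $c_i$ on $X$ such that
$$P_jf:=\widetilde Pf+\sum_ic_i(f)v_i$$
satisfies (iii).

To check (ii), fix $f\in X_1$, and put $v=\sum_ic_i(f)v_i$ and $\tau=|Z_jf|_j$. We have
$$v=(P_a-\widetilde P)f+\sum_{a<i\le j}Z_if.$$
By (5.5), (5.6) and (ii) at the earlier indices,
$$|v|_a\le6\kappa M+\tau.\tag{5.8}$$

Lemma 2.2, applied to $P_{j-1}f$, gives $P^\circ\in\Gamma_0(x_j,f,M)$ with $|P^\circ-P_{j-1}f|_j\le\kappa M$. Put
$$u=P_jf-P^\circ=(\widetilde Pf-P^\circ)+v.$$
Then $|u-Z_jf|_j\le\kappa M$. By (5.1), (5.7) and (5.8),
$$\|u\|_{x_j}\le2AM+6\kappa M+\tau.$$
Since $\Pi_jZ_jf=0$, property (M2) gives
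$$\tau\le\kappa M+|u-\Pi_ju|_j\le\kappa M+\varepsilon(2AM+7\kappa M+2\tau).$$
By (5.2), $\tau\le2\kappa M$. This is (ii).

Now (5.7), (5.8) and (5.2) give
$$\sum_i|\varepsilon c_i(f)|\le16\sqrt D\,\varepsilon\kappa M\le\frac M{4p}.$$
Since $v_i/\varepsilon\in\sigma(x_j)$, property (i) follows from (5.6) and (G3). This completes the construction.

Let $Tf$ be the function given by Lemma 3.1 when $P_{\mathbf Q}$ is the polynomial $P_Nf$ constructed along $\mathbf Q$. The map $T$ is linear.

Suppose $x\in E\cap\Omega$ and $f\in X_1$. Every element of $\Gamma_0(x,f,M)$ takes the value $f(x)$ at $x$. By (i) and Lemma 2.2, every path over $x$ satisfies
$$|(P_Nf)(x)-f(x)|\le\kappa Mr_N^m.$$
Averaging proves the second assertion of the proposition.

**Step 3. Influences.** Fix $f\in X_1$ and two paths over $x$ that agree outside the $j$-th entry. Primes refer to the second path. Write $|\cdot|=|\cdot|_{x,r_j}$ and $R_i=P_if-P_i'f$. Then $R_{j-1}=0$.

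For $t\ge j$, (ii) and (2.1) give
$$|Z_tf|_{x,r_t}\le3\kappa M,\qquad|Z_tf|\le3\kappa M\,2^{j-t},$$
and the same holds for $Z_t'$. Therefore, for $j\le i\le N$,
$$|R_i|\le12\kappa M,\qquad|R_N-R_i|\le6\kappa M\,2^{j-i}.\tag{5.9}$$
In particular, $\omega_j(x)\le12\kappa M$.

Suppose now that $L:=L_j(x)\ge2L_*+2$. Put $i=j+\lfloor L/2\rfloor$, so that $i\le N$. Let $\Pi$ be the projection onto $U=U_j(x)$. We estimate $\Pi R_i$ and $R_i-\Pi R_i$ separately.

For $j\le t\le i$ we have $U_t(x)=U$ and
$$L_t(x_t)\ge L_t(x)\ge L/2\ge L_*+1.$$
So $t$ is quiet, and $U$ and $U_{Q_t}$ are $\Lambda_02^{-L/2}$-models at $(x,r_t)$ and $(x_t,r_t)$. By (iii) and Lemma 4.2(b),
$$|\Pi Z_tf|\le2^{j-t}|\Pi Z_tf|_{x,r_t}\le2^{j-t}\Lambda M2^{-L/2}.$$
The same holds on the second path. Summing over $t$ gives
$$|\Pi R_i|\le\Lambda M2^{-L/2}.\tag{5.10}$$

Next, use Lemma 2.2 to move $P_if$ and $P_i'f$ into $\Gamma_0(x,f,M)$. Let $u$ be the difference of the two resulting polynomials. Then $|R_i-u|_{x,r_i}\le2\kappa M$. By (2.1), (5.1) and (5.9),
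$$|R_i-u|\le2\kappa M\,2^{j-i},\qquad\|u\|_x\le2AM,\qquad|u|\le14\kappa M.$$
Property (M2) at $(x,r_j)$ now gives
$$|R_i-\Pi R_i|\le2\kappa M\,2^{j-i}+\Lambda_02^{-L}(2AM+14\kappa M).\tag{5.11}$$

Combining (5.9), (5.10) and (5.11), we obtain
$$\omega_j(x)\le\Lambda AM\,2^{-L_j(x)/2}\qquad\text{if }L_j(x)\ge2L_*+2.$$
Choose an integer $L_{**}$ with $2L_*+2\le L_{**}\le C\Theta$ and $\Lambda A2^{-L_{**}/2}\le1$. Use the bound $12\kappa M$ when $L_j(x)<L_{**}$, and the decaying bound otherwise. By (5.3),
$$\sum_j\omega_j(x)\le6W\big(12\kappa ML_{**}+4M\big)\le C\kappa W\Theta M.$$
Lemma 3.1 completes the proof, because $(Cm\sqrt n)^m\kappa W\le(Cm)^mn^{2(m-1)}$. ∎

## 6. Proofs of Theorems 1 and 2

The set $E$ is now arbitrary. Call a set *determining* if no nonzero element of $\mathcal P$ vanishes on it.

For any $E$, there is a finite set $E^+$ such that restriction to $E^+$ is an isomorphism from $\{q\in\mathcal P:q|_E=0\}$ onto $\mathbb R^{E^+}$. Then $E\cup E^+$ is determining.

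**Lemma 6.1.** *Let $X$ be a seminormed space of functions on $E$. Suppose that for each finite $E'\subset E$, each ball $\Omega\supset E'$ centred at $0$, and each $\delta>0$, there is a linear map $T':X\to C^{m-1,1}(\Omega)$ with*
$$\sup_{|e|=1}|\partial_e^mT'f|\le K\|f\|_X\ \text{ a.e. on }\Omega,\qquad|T'f-f|\le\delta\|f\|_X\ \text{ on }E'.$$
*Then there is a linear map $T:X\to C^{m-1,1}(\mathbb R^n)$ with $Tf|_E=f$ and $\|Tf\|\le K\|f\|_X$.*

*Proof.* Consider only balls containing $E^+$. By subtracting a polynomial that vanishes on $E$ and depends linearly on $f$, we may assume that $T'f=0$ on $E^+$.

Direct the triples $(E',\Omega,\delta)$ by enlarging $E'$ and $\Omega$ and decreasing $\delta$. For each $f$, the values of $T'f$ converge on a finite determining subset of $E\cup E^+$. By Taylor's theorem, the jets $J_0T'f$ are eventually bounded.

Fix an ultrafilter containing the tails of this directed set. Along it, $T'f$ converges in $C^{m-1}_{\rm loc}$ for every $f$. The limit is the required $Tf$. ∎

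### The finiteness principle

**Proposition 6.2 (self-improvement).** *Suppose $\mathrm{FP}(k_0,K_0)$ holds, with $k_0,K_0\ge1$. Put $\Theta_0=m^2\log(2n)+\log K_0$. Then*
$$\mathrm{FP}\Big(k_0(D+1)^{CW\Theta_0},\ (Cm)^mn^{2(m-1)}\Theta_0\Big)$$
*holds.*

*Proof.* First let $E$ be finite. We verify (H) with $A=\Lambda K_0$.

Let $u\in\Gamma_0(x,0,1)$. Choose $\rho>0$ with $E\cap B(x,2\rho)\subset\{x\}$. Define $g$ on $E\cup B(x,\rho/2)$ by setting $g=0$ on $E$ and $g=u$ on the ball. This is consistent, since $u(x)=0$ if $x\in E$.

Let $S$ be a subset of the domain of $g$ with $\#S\le k_0$. Choose $F$ vanishing on $S\cap E$, with $J_xF=u$ and $\|F\|\le1$. Then
$$F+\chi\big((\cdot-x)/\rho\big)(u-F)$$
equals $g$ on $S$. By Taylor's theorem and Leibniz's rule, its seminorm is at most $\Lambda$. Hence $\mathrm{FP}(k_0,K_0)$ gives an extension of $g$ of seminorm at most $\Lambda K_0$. This extension vanishes on $E$ and has jet $u$ at $x$. So (H) holds.

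Take $p$ from Proposition 5.1 for this $A$; it does not depend on $E$. Suppose that $f$ can be interpolated with seminorm at most $1$ on every subset of at most $k_{2p+2}$ points. We may assume $f\ne0$. By Helly's theorem, $\Gamma_{2p+1}(0,f,1)\ne\emptyset$.

Put $X=\mathbb Rf$ and $X_1=\{f\}$. Let $\mathcal G_\ell(x,M)$ consist of the linear maps $P$ with $Pf\in\Gamma_\ell(x,f,M)$. This is a selection system with $\beta=0$. Indeed, (G1) holds by definition, (G2) is Lemma 2.2, and (G3) follows from
$$\Gamma_\ell(x,f,M)+\delta\sigma(x)\subset\Gamma_\ell(x,f,M+\delta).$$
Proposition 5.1 therefore applies with $M_0=1$, $M=2$ and $\Theta\le C\Theta_0$.

For arbitrary $E$, apply this to each finite subset, with $r_0$ and then $N$ large. Lemma 6.1, with $X=\mathbb Rf$ and $\|f\|_X=1$, gives the required extension. ∎

*Proof of Theorem 1.* Start from Theorem A and apply Proposition 6.2 twice.

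In the first application, $\Theta_0\le CD^C$. The resulting constant $K_1$ satisfies $\log K_1\le Cm^2\log(2n)$.

In the second application we therefore have $\Theta_0\le Cm^2\log(2n)$. Absorbing $m^2$ into $(Cm)^m$ gives the stated bound on $C^\#$. Each application multiplies the number of points by at most $\exp(CD^C)$. ∎

### Linear operators

We use two classical facts; see [TJ].

* **Kadec–Snobar.** A subspace of dimension at most $D$ in a normed space is the range of a projection of norm at most $\sqrt D$.
* **John.** Let $K$ be a symmetric convex body in a $D$-dimensional space. There are an inner product whose unit ball contains $K$, finitely many $w_s\in K$, and weights $a_s>0$ with $\sum_sa_s=D$, such that $P=\sum_sa_s\langle P,w_s\rangle w_s$ for all $P$.

In John's theorem put $\mu_s=a_s\langle\cdot,w_s\rangle$. By Cauchy–Schwarz,
$$P=\sum_s\mu_s(P)w_s\ \text{ for all }P,\qquad\sum_s|\mu_s(P)|\le\sqrt D\ \text{ for }P\in K.\tag{6.1}$$

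*Proof of Theorem 2.* By Lemma 6.1, it suffices to construct approximate extension operators for finite $E$. Extending $f$ by zero on $E^+$ is linear and preserves the trace seminorm. So we may also assume that $E$ is determining. By Taylor's theorem, each $\sigma(x)$ is then compact.

Take $k_0=\#E$, so that (H) holds with $A=1$. Let $X=\mathbb R^E$ and $X_1=\{f:\|f\|_E\le1\}$. Put $M_0=1+\sqrt D$.

*A linear choice of jet at one point.* Fix $x$. Give the space $Y=\{(F|_E,J_xF):F\in C^{m-1,1}(\mathbb R^n)\}$ the quotient seminorm. On the subspace $Y_0=\{(0,P)\in Y\}$, which has dimension at most $D$, this seminorm is a norm.

Apply Kadec–Snobar in the quotient of $Y$ by the null space of the seminorm. This gives a projection $\pi:Y\to Y_0$ of norm at most $\sqrt D$. The vector $(1-\pi)(f,P)$ depends only on $f$; write it as $(f,c_xf)$. Then $c_x:X\to\mathcal P$ is linear, and for $f\in X_1$,
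$$c_xf=J_xF\quad\text{for some }F\text{ with }F|_E=f\text{ and }\|F\|\le M_0.\tag{6.2}$$

*The selection system.* For every $\ell$, let $\mathcal G_\ell(x,M)$ consist of the maps
$$P=c_x+\sum_i\lambda_i(\cdot)u_i,$$
where the sum is finite, $u_i\in\sigma(x)$, and the linear functionals $\lambda_i$ satisfy $M_0+\sum_i|\lambda_i|\le M$ on $X_1$. Properties (G1) and (G3) are immediate, and $c_0\in\mathcal G_\ell(0,M_0)$. We prove (G2) with
$$\beta=2M_0\sqrt D\le4D.$$

Let $P$ be as above and let $|x-y|\le r$. Consider the symmetric convex body
$$K=\sigma(y)+\{b:|b|_{y,r}\le\kappa\}.$$
For $f\in X_1$, write $c_xf=J_xF$ and $c_yf=J_yG$ as in (6.2). By (2.2),
$$c_xf-c_yf=J_y(F-G)+(J_xF-J_yF)\in2M_0K.$$

Apply (6.1) to $K$. Write $w_s=\tilde u_s+b_s$, with $\tilde u_s\in\sigma(y)$ and $|b_s|_{y,r}\le\kappa$. Put $\tilde\lambda_s=\mu_s\circ(c_x-c_y)$. Then $\sum_s|\tilde\lambda_s|\le\beta$ on $X_1$.

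By (2.4), choose $u_i'\in\sigma(y)$ with $|u_i-u_i'|_{y,r}\le\kappa$. The map
$$P'=c_y+\sum_s\tilde\lambda_s(\cdot)\tilde u_s+\sum_i\lambda_i(\cdot)u_i'$$
belongs to $\mathcal G_\ell(y,M+\beta)$. For $f\in X_1$,
$$|Pf-P'f|_{y,r}=\Big|\sum_s\tilde\lambda_s(f)b_s+\sum_i\lambda_i(f)(u_i-u_i')\Big|_{y,r}\le\kappa(M+\beta).$$
This proves (G2).

Proposition 5.1 now applies with $\Theta=m^2\log(2n)$ and
$$M=2(M_0+2p\beta)\le CDW\Theta.$$
Since $DW\le(3n)^{2(m-1)}$, its derivative bound is at most $(Cm)^mn^{4(m-1)}\log^2(2n)$. Lemma 6.1 finishes the proof. ∎

### The inhomogeneous norm

Let $\|F\|_*=\max_{0\le k\le m}\operatorname*{ess\,sup}_x\sup_{|e|=1}|\partial_e^kF(x)|$.

**Corollary 6.3.** *Theorems 1 and 2 hold for $\|\cdot\|_*$, with the norm bounds multiplied by $C_mn^{m/2}$.*

*Proof.* Take the partition of unity (3.1) at scale $1$. For each cube $Q$, choose $y_Q\in Q^*$ and a radial cutoff $\psi_Q$ that equals $1$ on $Q^*$ and is supported in $B(y_Q,1)$. We can take $\|\psi_Q\|_*\le C_m$.

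Consider the data $\psi_Qf$ on $E$, extended by zero outside $B(y_Q,1)$. Since $\|\psi_QF\|\le C_m\|F\|_*$ for all $F$, Theorem 1 or Theorem 2 applies to these data, with a loss of $C_m$. Let $F_Q$ be the resulting extension. It vanishes outside a unit ball, so $\|F_Q\|_*\le\|F_Q\|$.

The function $\sum_Q\theta_QF_Q$ extends $f$, and (3.1) gives the required bound. In the case of Theorem 2, every step is linear in $f$. ∎

## 7. Proof of Theorem 3

For Lipschitz extension into Banach spaces, a lower bound of order $n^{1/4}$ is due to Mendel and Naor [MN], who used nets and built on ideas of Kalton. We also use a net, and test the operator on characters.

Let $E$ be a maximal $1$-separated subset of $\mathbb R^n$. We need two estimates that do not depend on $n$.

**(a)** *If $f$ is bounded on $E$, then $\|f\|_E\le C_m\sup|f|$.*

To see this, extend $f$ by $\sum_{y\in E}f(y)\psi(|x-y|^2)$, where $\psi$ is a fixed smooth function with $\psi(0)=1$ that vanishes on $[1/9,\infty)$. The summands have disjoint supports. The $m$-th derivatives of $\psi(|x|^2)$ in unit directions are bounded by $C_m$.

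**(b)** *If $G\in C^{m-1,1}(\mathbb R^n)$ vanishes on $E$, then $\sup|G|\le C_m\|G\|$.*

In one variable, Taylor's theorem and the equivalence of norms on polynomials give
$$|g'(0)|\le C_m\Big(R^{-1}\sup_{[-R,R]}|g|+R^{m-1}\|g^{(m)}\|_\infty\Big).$$
Take $R$ to be twice this constant, and put $s(\rho)=\sup_{B(0,\rho)}|G|$. Every point lies within distance $1$ of a zero of $G$. Applying the inequality along lines, we get
$$s(\rho)\le\sup_{B(0,\rho+1)}|\nabla G|\le\tfrac12s(\rho+R+1)+C_m\|G\|.$$
Since $G$ has polynomial growth, iteration proves (b).

Now let $T$ be a linear extension operator for $E$, of finite norm $K$. Necessarily $K\ge1$. Extend $T$ to complex-valued functions by linearity.

Let $\xi$ be uniformly distributed on the finite set $\{-n^{-1/4},n^{-1/4}\}^n$, so that $|\xi|=n^{1/4}$. Put
$$w_\xi(x)=\exp(i\xi\cdot x),\qquad H_\xi=T(w_\xi|_E).$$
By (a), $\|H_\xi\|\le C_mK$. By (b), applied to $H_\xi-w_\xi$, the function $H_\xi$ is bounded.

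For $b\in\mathbb R^n$ put $G_b(x)=\mathbb E\,w_\xi(x-b)$. Then $G_b(b)=1$, and Khintchine's inequality gives
$$\|G_b\|\le\sup_{|e|=1}\mathbb E|\xi\cdot e|^m\le C_mn^{-m/4}.$$
Apply (b) to $T(G_b|_E)-G_b$ and evaluate at $b$. By linearity of $T$,
$$\Big|\mathbb E\big[w_{-\xi}(b)H_\xi(b)\big]-1\Big|\le C_mKn^{-m/4}\qquad\text{for all }b.\tag{7.1}$$

Let $\mathfrak m$ be a translation-invariant mean on the bounded continuous functions on $\mathbb R^n$. For fixed $\xi$, put $h=\pi\xi/|\xi|^2$ and $\Delta_hH=H(\cdot+h)-H$. Since $w_\xi(h)=-1$, translation invariance gives
$$\mathfrak m\big(w_{-\xi}\,\Delta_h^mH_\xi\big)=(-2)^m\,\mathfrak m\big(w_{-\xi}H_\xi\big).$$
Also $|\Delta_h^mH_\xi|\le|h|^m\|H_\xi\|$ and $|h|=\pi n^{-1/4}$. Hence
$$\big|\mathfrak m(w_{-\xi}H_\xi)\big|\le C_mKn^{-m/4}.$$
Taking the mean over $b$ in (7.1) now yields $1\le C_mKn^{-m/4}$. ∎

By Lemma 6.1, the same lower bound, with a smaller $c_m$, holds for some finite subset of $E$.
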